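\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Was}{\mathsf{W}}
\newcommand{\unif}{\mathsf{u}}
\newcommand{\Fi}{\mathcal{I}}
\newcommand{\adv}{\mathrm{adv}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Tracking the Principal Component from Distributed Streams\\ Needs Nearly Quadratic Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much more communication is needed to maintain a statistic of a distributed stream continuously than to compute it once. For counts, frequency moments and weighted samples, the two costs agree up to polylogarithmic factors when the accuracy and the number of sites are fixed.

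We show that for the principal component of a matrix the gap is quadratic. If the rows have dimension $d$, the power method approximates the top eigenvalue and eigenvector once with $\tilde O(d)$ bits. We prove that for every $\delta>0$, tracking either one requires $d^{2-\delta}$ bits, for a constant accuracy and a constant number of sites that depend only on $\delta$. The bound holds for arbitrary randomized, interactive protocols. Hence the $\tilde O(d^2)$ protocol that maintains a weighted sample of the rows has the optimal exponent. We also show that no monotone norm has a larger than quadratic gap.

Our main tool is a lifting theorem from matrix--vector queries to communication. If an $m\times m$ rotation is split into a constant number of noisy random factors, then any protocol between the holders of the factors can be simulated with one matrix--vector query per $m^{1-\alpha}$ bits, for any fixed $\alpha>0$.
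\end{abstract}

\section{Introduction}
Data that is generated at many locations can be summarized once, after all of it has arrived, or continuously, while it arrives. The second task is the subject of the \emph{continuous distributed streaming model}~\cite{CMY11}. Each of $k$ sites observes a stream of items and can talk to a coordinator, who must at all times know a summary of the union of the streams. The cost is the total communication. We call the first task the \emph{one-shot} problem.

A basic question about this model is what continuity costs. For the standard monotone statistics, it has turned out to cost very little. Woodruff and Zhang~\cite{WZ12} observed that their one-shot lower bounds for frequency moments nearly match continuous upper bounds, and for $p\ge2$ they now match up to polylogarithmic factors~\cite{HXZW25}. Jayaram, Sharma, Tirthapura and Woodruff~\cite{JSTW19} showed that a weighted sample of size $s$ can be maintained with $\tilde O(k+s)$ messages, about the cost of drawing it once. Counting is provably harder in the continuous model~\cite{HYZ12}, but only by a factor that depends on the accuracy and on the logarithm of the count.

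\medskip
\noindent This paper concerns the {\bf principal component tracking} problem. Each item is a row vector in $[-1,1]^d$ whose entries are multiples of $d^{-2}$, and there are at most $n$ items. Let $A$ be the matrix of all rows received so far, and let $\lambda(A)=\|A\|^2$ be the top eigenvalue of $A^\top A$.

\begin{definition}
A protocol \emph{$\eps$-tracks the top eigenvalue} if, for every stream and every fixed time, with probability at least $2/3$ the coordinator holds a number in $(1\pm\eps)\lambda(A)$.
\end{definition}

\begin{definition}
A protocol \emph{$\eps$-tracks the top eigenvector} if, for every stream and every fixed time, with probability at least $2/3$ the coordinator holds a unit vector $z$ with $\|Az\|^2\ge(1-\eps)\lambda(A)$.
\end{definition}

For fixed $k$ and $\eps$, weighted sampling solves both problems with $\tilde O(d^2)$ bits. The one-shot problems need only $\tilde O(d)$ bits, because the sites can run the power method. It is natural to hope for a continuous version of the power method with a similar cost. Ruling this out is difficult for two reasons. No reduction from the one-shot problem can give more than $\tilde O(d)$. Also, the $\Omega(d^2)$ bound for linear sketches~\cite{LW16} does not apply, since the power method itself evades it by using interaction.

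\subsection{Contributions}
$\bullet$ We prove that for every $\delta\in(0,1/2)$ there are $k=O(\delta^{-4})$ and $\eps=\delta^{O(1/\delta)}$ for which $\eps$-tracking the top eigenvalue, or the top eigenvector, requires $d^{2-\delta}$ bits (Theorem~\ref{thm:main}). The hard streams have at most $d$ rows, so no protocol does much better than forwarding the whole input. To our knowledge, the best previous bound for constant $k$ and $\eps$ was the essentially linear one that follows from set disjointness.

\medskip
\noindent $\bullet$ We prove a lifting theorem from matrix--vector queries to communication (Theorem~\ref{thm:lift}). A rotation $P\in\SO(m)$ is written as a product of $O(\alpha^{-2})$ random rotations, and each player receives a slightly perturbed factor. Then $M$ bits of communication can be simulated, online and for every $P$, with $O(M/m^{1-\alpha})$ products $Px$ or $P^\top x$. Such a product can be approximated by passing a vector through the players with $\tilde O(m)$ bits, so this rate is nearly the best possible.

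\medskip
\noindent $\bullet$ We show that for fixed $k$ and $\eps$, every monotone norm can be tracked with $\tilde O(R^2)$ bits, where $R$ is its one-shot cost for $O(k/\eps)$ sites (Theorem~\ref{thm:norms}). The top eigenvalue is a monotone norm. Thus the worst-case exponent relating continuous and one-shot cost over monotone norms is exactly $2$.

\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Top eigenvalue or eigenvector & Bits (fixed $k,\eps$) & Source\\ \hline
One-shot & $\tilde O(d)$ & Power method\\ \hline
Continuous & $\tilde O(d^2)$ & Weighted sampling \cite{GPL14,JSTW19}\\ \hline
Continuous & $\Omega(d^{2-\delta})$ & This work\\ \hline
\end{tabular}
\end{center}

\subsection{Our Techniques}
{\bf On the Difficulty of Forcing Recomputation:} One would like a stream in which every few rows force a new run of the power method. The obstacle is that old runs remain useful. If the coordinator has computed $Pg$ for a few Gaussian vectors $g$, it can estimate $\langle y,Px\rangle=\E[\langle y,Pg\rangle\langle g,x\rangle]$ for unit vectors $x,y$ that arrive later, with no communication. More generally, $s$ such test vectors can be reused through about $s$ new rows. A hard stream must therefore defeat stored information at all time scales at once, and the proof must handle stored information of any form.

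\medskip
\noindent{\bf Lifting:} We first reduce arbitrary protocols to matrix--vector queries. As in Boolean lifting theorems~\cite{GLMWZ16,GPW20,CFKMP21}, a simulator keeps the distribution of each factor ``dense''. Here this means that little is known about its action on any subspace, relative to the dimension of that subspace. When density fails, the simulator reveals the offending vectors and queries $P$ on them. This may destroy the density of the other factors, so we split the factors into two halves that take turns being repaired.

\medskip
\noindent{\bf Mixing:} The simulation needs a product of a constant number of dense rotations to be nearly uniform, even if almost $m^2$ bits are known about each. The key is Lemma~\ref{lem:deriv}. An infinitesimal rotation is an average of commutators of infinitesimal rotations. Integrating by parts then shows that the effect of rotating a distribution is controlled by a single $m\times m$ matrix, a partial trace of its Fisher information. Density, applied to the eigenspaces of this matrix, contracts the Wasserstein distance to uniform by a polynomial factor.

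\medskip
\noindent{\bf The Hard Stream:} The hidden rotation is block diagonal. New rows connect some of its blocks in series, through fresh random rotations, and so create a smaller hidden rotation. By mixing, earlier queries say almost nothing about this new rotation. By lifting, later queries say no more than a similar number of queries to the new rotation itself. The new rotation is again block diagonal, and we recurse. At the last level, a typical time interval contains no query at all, and in such an interval two rows decide whether the top eigenvalue jumps.

\subsection{Related Work}
The continuous model was formalized by Cormode, Muthukrishnan and Yi~\cite{CMY11}. Besides the work cited above, nearly tight bounds are known for $L_p$ sampling, again with one-shot lower bounds~\cite{LSWXZ25}. For non-monotone statistics, large gaps between the two models arise for a simpler reason: the answer can change many times~\cite{ABC09}. In our problem the answer only increases.

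Ghashami, Phillips and Li~\cite{GPL14} studied matrix tracking with additive error $\eps\|A\|_F^2$, including a protocol based on weighted sampling. Boutsidis, Woodruff and Zhong~\cite{BWZ16} studied one-shot distributed PCA with Frobenius error. Adil and Saranurak~\cite{AS24} showed that under \emph{decreasing} rank-one updates, polylogarithmically many runs of the power method suffice to maintain the top eigenvector. Our result shows that increasing updates behave very differently.

There are many lower bounds for matrix--vector queries, for example~\cite{SER18,BHSW20,DEM26}. We are not aware of an earlier general theorem transferring such bounds to communication. Communication problems about orthogonal matrices go back to Raz~\cite{Raz99}; see also~\cite{KR11,KL18,AGL23,Wang26}. Ellis, Kindler, Lifshitz and Minzer~\cite{EKLM24} proved a sharp product mixing theorem for subsets of $\SO(m)$ of measure $\exp(-O(m^{1/3}))$. We need much smaller measure, and compensate with more factors and with density and smoothness assumptions.

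Several ingredients are borrowed. Random factorization of a group element is due to Kilian~\cite{Kil88}. Lemma~\ref{lem:smooth} is an analogue of known heat flow inequalities~\cite{BGL01}. The passage from total variation to a pointwise lower bound is from Aldous and Diaconis~\cite{AD87}. Our tree over time resembles those in data structure lower bounds~\cite{PD06}, and our rows form a variant of Kitaev's clock construction~\cite{KSV02}.

\medskip
\noindent{\bf Roadmap:} Section~\ref{sec:prelim} contains notation and the two upper bounds. Section~\ref{sec:lift} proves the lifting theorem, and Section~\ref{sec:lb} the lower bound. Section~\ref{sec:norms} treats general norms, and Section~\ref{sec:conc} lists open questions.

\section{Preliminaries and Basic Results}\label{sec:prelim}

\subsection{Preliminaries}
The stream is fixed in advance, and items arrive one at a time. Between two arrivals the parties may exchange any number of self-delimiting messages. They share random bits, know how many items have arrived, and have unlimited memory and time. The cost of a protocol is its expected number of bits on the worst stream. The notation $\tilde O$ hides polylogarithmic factors in all parameters. Logarithms are natural.

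We write $\|\cdot\|$ for the Euclidean and operator norms, and $|\cdot|$ for the Frobenius norm. The distance between $U,U'\in\SO(m)$ is the least $|\xi|$ over antisymmetric $\xi$ with $U'=e^\xi U$, or equivalently with $U'=Ue^{\xi}$. It is at most $\pi\sqrt m$. Put $\partial_\xi f(U)=\frac{d}{dt}f(e^{t\xi}U)|_{t=0}$, and let $\nabla f$ be the antisymmetric matrix with $\langle\nabla f,\xi\rangle=\partial_\xi f$ for all antisymmetric $\xi$.

Let $\unif$ be the uniform (Haar) distribution on $\SO(m)$. We identify a distribution with its density relative to $\unif$. If $U\sim\mu$ and $X\sim\nu$ are independent, $\mu*\nu$ is the law of $UX$. Define
\[
\KL(\mu)=\E_\mu\log\mu,\qquad \Fi(\mu)=\E_\mu|\nabla\log\mu|^2,
\]
and let $\Was_p(\mu)$ be the $p$-Wasserstein distance from $\mu$ to $\unif$. A \emph{$j$-frame} is an $m\times j$ matrix with orthonormal columns. For a frame $X$, let $\KL(\mu X)$ be the relative entropy between the laws of $UX$ under $\mu$ and under $\unif$.

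In this metric $\SO(m)$ has Ricci curvature $(m-2)/4$~\cite{AGZ10}. The theorems of Bakry--\'Emery and Otto--Villani then give the following.

\begin{theorem}[\cite{BE85,OV00}]\label{thm:T2}
For $m\ge3$, every distribution $\mu$ on $\SO(m)$ satisfies $\Was_1(\mu)\le\Was_2(\mu)\le\sqrt{8\,\KL(\mu)/(m-2)}$.
\end{theorem}

\begin{definition}
A positive $C^\infty$ function $f$ on $\SO(m)$ is \emph{$\beta$-smooth} if $\frac{d^2}{dt^2}\log f(e^{t\xi}U)\ge-\beta|\xi|^2$ for all $U,\xi,t$.
\end{definition}

The same condition results if we use the curves $Ue^{t\xi}$. Smoothness is preserved by left and right translations, and by restriction to a set $\{U:UX=Y\}$, which for $j$-frames $X,Y$ is a translated copy of $\SO(m-j)$. It is also preserved by averaging translates, since it says that $f(e^{t\xi}U)e^{\beta t^2|\xi|^2/2}$ is log-convex in $t$.

\begin{definition}
Fix a constant $b\ge1$. A \emph{noise matrix} in $\SO(m)$ is a random $N$ with density proportional to $\exp(bm\tr N)$.
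\end{definition}

This density is $bm$-smooth, because $\tr(\xi^2N)\ge-|\xi|^2$.

\begin{proposition}\label{prop:noise}
For every $\sigma\in(0,1)$ there is a $b$ such that $\Pr[\|N-I\|>\sigma]\le e^{-m}$ for all even $m$.
\end{proposition}
\begin{proof}
Let $e^{\pm i\theta_j}$, with $\theta_j\in[0,\pi]$ and $j\le m/2$, be the eigenvalues of $N$. Then $\|N-I\|\le\max_j\theta_j$. By Weyl's integration formula, given the other angles, $\theta_1$ has density proportional to $e^{2bm\cos\theta}Q(\theta)$, where $Q(\theta)=\prod_{j\ge2}(\cos\theta-\cos\theta_j)^2\le2^m$. We have $|\cos\theta-\cos\theta_j|\ge2(\theta-\theta_j)^2/\pi^2$. So by Jensen's inequality, the average of $Q$ on $[0,\sigma/2]$ is at least $e^{-c_\sigma m}$, where $c_\sigma$ depends only on $\sigma$. Hence
\[
\Pr[\theta_1>\sigma]\le(2\pi/\sigma)\,2^me^{c_\sigma m}e^{-2bm(\cos(\sigma/2)-\cos\sigma)}.
\]
Take $b$ large and apply a union bound over $j$.
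\end{proof}

\subsection{Basic Results}
The two upper bounds are standard consequences of known results.

\begin{theorem}[\cite{JSTW19}]\label{thm:jstw}
On a distributed stream with positive integer weights of total $W$, a weighted sample with replacement of size $s$ can be maintained with $O((k+s\log s)\log W)$ messages. A value that is in $(1\pm\eps)W$ with probability $0.9$ at any fixed time can be maintained with $O((k+\eps^{-2})\log W)$ messages.
\end{theorem}

\begin{corollary}\label{cor:sample}
The top eigenvalue and eigenvector can be $\eps$-tracked with $\tilde O(kd+d^2/\eps^2)$ bits.
\end{corollary}
\begin{proof}
Give each nonzero row $a$ the weight $d^4\|a\|^2$. For a sampled row $a$, the matrix $X=|A|^2aa^\top/\|a\|^2$ has mean $A^\top A$. Moreover $\|X\|\le d\lambda(A)$ and $\|\E X^2\|\le d\lambda(A)^2$. By the matrix Bernstein inequality~\cite{Tro15}, the average of $s=O(d\log d/\eps^2)$ copies is within $\eps\lambda(A)/3$ of $A^\top A$ in operator norm, with probability $0.9$. The coordinator knows this average up to the factor $|A|^2$, which it tracks within $1\pm\eps/3$. Each message in Theorem~\ref{thm:jstw} carries at most one row.
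\end{proof}

\begin{proposition}\label{prop:power}
Both one-shot problems can be solved with $\tilde O(kd/\eps^2)$ bits.
\end{proposition}
\begin{proof}
With constant probability, a random sign vector $x$ has squared inner product at least $1/2$ with a top unit eigenvector. Then $(A^\top A)^tx$ has Rayleigh quotient at least $(1-\eps)\lambda(A)$ for $t=O(\eps^{-1}\log(d/\eps))$. In each multiplication every site receives and returns $d$ numbers, which have $\tilde O(t)$ bits in exact arithmetic. Repeat a constant number of times and keep the best vector.
\end{proof}

\section{Lifting via Products of Rotations}\label{sec:lift}
Fix constants $\alpha\in(0,1)$ and $b\ge1$, and set
\[
g=(3\lceil10/\alpha\rceil+1)\lceil18/\alpha\rceil,\qquad r=4g.
\]
Note that $g$ does not depend on $b$. Throughout, $m$ is sufficiently large in terms of $\alpha$ and $b$, and $O(\cdot)$ may hide dependence on both.

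\begin{definition}
A \emph{sharing} of $P\in\SO(m)$ is generated as follows. Draw \emph{shares} $S_1,\dots,S_r\in\SO(m)$ uniformly subject to $S_r\cdots S_1=P$. Player $j$ receives $T_j=N_jS_j$, where the $N_j$ are independent noise matrices.
\end{definition}

An \emph{observer} adaptively puts questions to the players. Each player answers by a fixed rule, using $T_j$, private randomness, and its own dialogue so far. The observer sees only the answers, but its strategy may depend on $P$ in any way.

\begin{definition}
The answers have \emph{cost $c$} if the following holds for every player $j$, earlier dialogue with that player, and question. There is a reference distribution, not depending on $T_j$, relative to which the answer has density at most $e^c$ given $T_j$ and that dialogue.
\end{definition}

For example, one-bit answers have cost $1$. A \emph{query} to $P$ returns $Px$ or $P^\top x$ for a chosen $x\in\R^m$. A \emph{simulator} knows the players' rules, has query access to $P$, and answers the observer's questions one at a time in place of the players. Our goal is a simulator that makes few queries.

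\subsection{Mixing}

\begin{definition}
A distribution $\mu$ on $\SO(m)$ is \emph{dense} if $\KL(\mu X)\le jm^{1-\alpha}$ for every $j\le m$ and every $j$-frame $X$.
\end{definition}

We move in a cycle between three measures of distance from uniform. Two smooth factors convert Wasserstein distance into Fisher information. A dense factor converts it back, with a gain.

\begin{lemma}\label{lem:smooth}
If $\mu$ is $\beta$-smooth, then every distribution $\nu$ satisfies
\[
\KL(\mu*\nu)\le\beta\,\Was_2(\nu)^2/2\qquad\text{and}\qquad\Fi(\mu*\nu)\le2\beta\,\KL(\nu).
\]
\end{lemma}
\begin{proof}
Let $U\sim\mu$. The derivative of $\log\mu(Ue^{t\xi})$ at $t=0$ has mean zero, by invariance of $\unif$. So smoothness gives $\E\log(\mu(U)/\mu(Ue^\xi))\le\beta|\xi|^2/2$. In other words, for fixed $X,X'$ at distance $w$, the relative entropy between $UX$ and $UX'$ is at most $\beta w^2/2$. Average over an optimal coupling of $\nu$ and $\unif$. Convexity of relative entropy gives the first claim.

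For the second, let $X\sim\nu$ and $Y=UX$. Differentiating $(\mu*\nu)(y)=\E\,\mu(yX^{-1})$ shows that $\Gamma:=\nabla\log(\mu*\nu)(Y)=\E[\nabla\log\mu(U)\mid Y]$. Smoothness gives $\mu(e^\xi U)\ge\mu(U)\exp(\langle\nabla\log\mu(U),\xi\rangle-\beta|\xi|^2/2)$. Integrating over the group,
\[
\E\exp\langle\nabla\log\mu(U),\xi\rangle\le\exp(\beta|\xi|^2/2).
\]
By the Donsker--Varadhan inequality with $\xi=\Gamma/\beta$, the law of $U$ given $Y$ has relative entropy at least $|\Gamma|^2/(2\beta)$ from $\mu$. The average of this relative entropy is the mutual information of $U$ and $Y$, which equals $\KL(\nu)-\KL(\mu*\nu)\le\KL(\nu)$.
\end{proof}

\begin{lemma}\label{lem:deriv}
Let $\nu$ be a positive $C^\infty$ density. Put $\Gamma=\nabla\log\nu$ and $J=\E_\nu[\Gamma\Gamma^\top]$, so that $\tr J=\Fi(\nu)$. Let $\phi$ be a $1$-Lipschitz $C^\infty$ function, and let $\Psi(U)=\E_{X\sim\nu}\,\phi(UX)$. Then for all $U,\xi,t$,
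\[
\Big|\frac{d}{dt}\Psi(Ue^{t\xi})\Big|\le\frac{4}{m-2}\,|\xi J^{1/2}|.
\]
\end{lemma}
\begin{proof}
It suffices to take $t=0$. The function $\psi(X)=\phi(UX)$ has $|\nabla\psi|\le1$, and the derivative equals $\int\nu\,\partial_\xi\psi\,d\unif$. Let $E$ range over an orthonormal basis of the antisymmetric matrices. We use the Casimir identity $\sum_E[E,[E,\xi]]=-(m-2)\xi$ and the relation $\partial_\xi\partial_\zeta-\partial_\zeta\partial_\xi=-\partial_{[\xi,\zeta]}$. Together they give
\[
(m-2)\,\partial_\xi=\sum_E\big(\partial_E\,\partial_{[E,\xi]}-\partial_{[E,\xi]}\,\partial_E\big).
\]
Integrating by parts,
\begin{align*}
(m-2)\int\nu\,\partial_\xi\psi\,d\unif
&=\sum_E\int\big(\partial_{[E,\xi]}\nu\;\partial_E\psi-\partial_E\nu\;\partial_{[E,\xi]}\psi\big)\,d\unif\\
&=\E_\nu\big[\langle\Gamma,[\nabla\psi,\xi]\rangle-\langle\nabla\psi,[\Gamma,\xi]\rangle\big]
=-2\,\E_\nu\langle\nabla\psi,[\Gamma,\xi]\rangle.
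\end{align*}
Since $\Gamma\xi=(\xi\Gamma)^\top$, we have $|[\Gamma,\xi]|\le2|\xi\Gamma|$. Finally, $\E_\nu|\xi\Gamma|^2=\tr(\xi J\xi^\top)=|\xi J^{1/2}|^2$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $\nu$ be a positive $C^\infty$ density, and put $\omega=m^{-1-\alpha/2}(\log m)\sqrt{\Fi(\nu)}$.
\begin{enumerate}
\item[(a)] If $\mu$ is dense, then $\Was_1(\mu*\nu)=O(\omega)$.
\item[(b)] Suppose $\KL(\mu)\le m^{2-\alpha}$, and let $\mu^Z$ be the law of $UZ$ for $U\sim\mu$. Then $\E_{Z\sim\unif}\Was_1(\mu^Z*\nu)=O(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Kantorovich duality, $\Was_1(\mu*\nu)$ is the supremum of $\E_\mu\Psi-\E_\unif\Psi$ over the functions $\Psi$ of Lemma~\ref{lem:deriv}.

(a) Let $X_j$ be the frame of the top $j$ eigenvectors of $J$. The next eigenvalue is at most $\Fi(\nu)/(j+1)$. The geodesics of a set $\{U:UX_j=Y\}$ are the curves $Ue^{t\xi}$ with $\xi X_j=0$. So on this set $\Psi$ has Lipschitz constant at most $\frac4{m-2}\sqrt{\Fi(\nu)/(j+1)}$.

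Let $\mu^{(j)}$ be the distribution under which $UX_j$ has the same law as under $\mu$, and $U$ is uniform given $UX_j$. Then $\mu^{(0)}=\unif$, $\mu^{(m)}=\mu$, and $\KL(\mu^{(j)})=\KL(\mu X_j)\le jm^{1-\alpha}$. Suppose $j\le m/2$ and $j<j'\le4(j+1)$. Condition on $UX_j$ and apply Theorem~\ref{thm:T2} in $\SO(m-j)$. By the chain rule and Jensen's inequality,
\[
\E_{\mu^{(j')}}\Psi-\E_{\mu^{(j)}}\Psi\le\frac4{m-2}\sqrt{\frac{\Fi(\nu)}{j+1}}\sqrt{\frac{8j'm^{1-\alpha}}{m-j-2}}=O\big(m^{-1-\alpha/2}\sqrt{\Fi(\nu)}\big).
\]
Sum this along the sequence $0,1,3,7,\dots$, in which the first term exceeding $m/2$ is replaced by $m$.

(b) Let $(U,Ue^\xi)$ be a coupling of $\mu$ and $\unif$ with $\E|\xi|^2=\Was_2(\mu)^2$. This is $O(m^{1-\alpha})$ by Theorem~\ref{thm:T2}. Apply Lemma~\ref{lem:deriv} to the law of $ZX$, whose matrix is $ZJZ^\top$. It gives $\Was_1(\mu^Z*\nu)\le\frac4{m-2}\E_\xi|\xi ZJ^{1/2}|$. The claim follows since $\E_Z|\xi ZJ^{1/2}|^2=|\xi|^2\,\Fi(\nu)/m$.
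\end{proof}

\begin{proposition}\label{prop:mix}
Let $U_1,\dots,U_g$ be independent, with $2bm$-smooth densities $\mu_1,\dots,\mu_g$.
\begin{enumerate}
\item[(a)] If every $\mu_a$ is dense, the density $h$ of $U_g\cdots U_1$ satisfies $\|h-1\|_{L^1}\le m^{-3}$.
\item[(b)] Suppose every $\KL(\mu_a)\le m^{2-\alpha}$. Let $Z_1,\dots,Z_{g-1}$ be independent and uniform, and let $h$ be the density of $U_gZ_{g-1}U_{g-1}\cdots Z_1U_1$ given the $Z_a$. Then $\E_Z\|h-1\|_{L^1}\le m^{-3}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove (a) first. Let $w_i=\pi m^{1/2-i\alpha/5}$. We claim that the product of the first $3i$ factors is within total variation distance $im^{-\alpha/5}$ of a distribution $\nu_i$ with $\Was_2(\nu_i)\le w_i$. For $i=0$ this is the diameter bound.

Given $\nu_i$, Lemma~\ref{lem:smooth} shows that $\Fi(\mu_{3i+2}*\mu_{3i+1}*\nu_i)\le(2bmw_i)^2$. By Lemma~\ref{lem:contract}, after one more factor
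\[
\Was_1=O(m^{-\alpha/2}w_i\log m)\le m^{-\alpha/5}w_{i+1}.
\]
Take an optimal coupling with $\unif$, and replace the sample by its uniform partner whenever their distance exceeds $w_{i+1}$. By Markov's inequality this happens with probability at most $m^{-\alpha/5}$. The resulting law is $\nu_{i+1}$, which proves the claim.

For $t=\lceil10/\alpha\rceil$ we have $w_t\le\pi m^{-3/2}$, so $\KL(\mu_{3t+1}*\nu_t)=O(m^{-2})$. By Pinsker's inequality, the product of $3t+1$ factors is within $L^1$ distance $m^{-\alpha/6}$ of uniform. These distances are submultiplicative under convolution, because $h*h'-1=(h-1)*(h'-1)$. There are $\lceil18/\alpha\rceil$ runs of $3t+1$ factors, so (a) follows.

For (b), replace $\mu_a$ by $\mu_a^{Z_{a-1}}$ for $a\ge2$. This preserves smoothness. The distribution to which Lemma~\ref{lem:contract} is applied depends only on earlier $Z_a$, so part (b) of that lemma gives the same bounds in expectation. Different runs use independent $Z_a$, so the expectations multiply.
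\end{proof}

\begin{corollary}\label{cor:point}
A convolution of $2g$ dense, $2bm$-smooth densities is at least $1-m^{-3}$ everywhere.
\end{corollary}
\begin{proof}
Write it as $h*h'$ with $h,h'$ as in Proposition~\ref{prop:mix}(a). Since $xy\ge1-(1-x)_+-(1-y)_+$ for $x,y\ge0$, we get $h*h'\ge1-\frac12\|h-1\|_{L^1}-\frac12\|h'-1\|_{L^1}$.
\end{proof}

\subsection{The Simulator}
A \emph{trajectory} is a sequence $x_0,\dots,x_r$ with $x_j=S_jx_{j-1}$. We call $x_j$ its value at \emph{position} $j$. The simulator privately maintains $q'$ trajectories, orthonormal at each position, and it keeps $q'\le q$ for a budget $q\le m/2$.

Complete the values at position $j$ to a basis $C_j\in\SO(m)$. The shares consistent with the trajectories are the matrices $S_j=C_j\diag(I_{q'},S_j')C_{j-1}^\top$, where the \emph{reduced shares} $S'_j$ lie in $\SO(m-q')$. Their product must be the matrix $P'$ defined by $P=C_r\diag(I_{q'},P')C_0^\top$.

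Consider the likelihood of the dialogue with player $j$ as a function of $S_j$. It is an average of translates of the noise density, so it is $bm$-smooth. Let $\mu_j$ be its restriction to the consistent shares, normalized to a density on $\SO(m-q')$. Initially $\mu_j=1$. Since $bm\le2b(m-q')$, Corollary~\ref{cor:point} applies in the reduced dimension, with error at most
\[
\eta=8m^{-3}.
\]

The two \emph{halves} are the players $1,\dots,2g$ and the players $2g+1,\dots,r$. A half is \emph{dense} if all of its $\mu_j$ are dense in the current reduced dimension. The simulator works in rounds.

\begin{mdframed}
\textbf{Algorithm 1: Simulator with budget $q$}

\smallskip
\noindent\textbf{On a question to a player in half $H$:} run a round on $H$. Then, while some half is not dense, run a round on that half. Return the answer.

\smallskip
\noindent\textbf{Round on $H$, where $\bar H$ is the other half:}
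\begin{enumerate}
\item If a question to player $j$ is pending, draw its answer from the law it would have, given the dialogue, if the reduced share had law $\mu_j$. Update $\mu_j$.
\item While some $\mu_j$ with $j\in H$ is not dense, choose an $i$-frame $X$ that witnesses this. If $q'+i>q$, abort. Otherwise draw the reduced shares of $H$ independently from their current laws. Place $X$ at position $j-1$, and move it forwards and backwards to all positions of $H$. Keep these frames, discard the shares, update the laws in $H$, and add $i$ to $q'$.
\item The new trajectories are known at position $2g$ and at one of the positions $0,r$. Query $P$ or $P^\top$ to find them at the other one. Draw their values at the interior positions of $\bar H$ from the product of the laws $\mu_j$, $j\in\bar H$, conditioned on the values at both ends. Update the laws in $\bar H$.
\end{enumerate}
\end{mdframed}

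A round on $H$ leaves $H$ dense. Hence $\bar H$ is dense at the start of every round, and both halves are dense between questions. The simulator makes at most $q$ queries. If the observer asks at most $M$ questions, there are at most $M+q+1$ rounds. After an abort the simulator answers arbitrarily.

\subsection{Analysis}
Fix $P$ and the observer's random bits, and assume $M\le m^2$. The \emph{real process} runs the same rounds, but takes all answers and frames from one actual sharing of $P$. The observer does not see the frames, so it has the correct view in the real process. A \emph{history} consists of all answers and frames.

\begin{lemma}\label{lem:ratio}
On complete histories without an abort, the law of the real process is at least $(1-\eta)^{M+q+2}$ times the law of the simulated process.
\end{lemma}
\begin{proof}
Let $h=(\mu_r*\dots*\mu_1)(P')$, which is initially $1$. We maintain the following invariant between rounds of the real process. Given the history, the reduced shares have density $\prod_j\mu_j/h$ relative to the uniform distribution on tuples with product $P'$.

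Consider one round. As a base measure for the data it reveals, draw the reduced shares from this uniform distribution, and the answer from its reference distribution. Under the base measure, the partial products $S'_j\cdots S'_1$ for $0<j<r$ are independent and uniform. Therefore the shares of $H$ are independent and uniform, and the frames at the interior positions of $\bar H$ are independent and uniform given the data from steps 1 and 2. Given all the revealed data, the new reduced shares are again uniform subject to their product.

On the shares consistent with the revealed data, write $\mu_j$, multiplied by the density of the answer if player $j$ gave one, as $p_j\mu_j^{\rm new}$. Here $p_j$ is the normalizing constant. Integrating over the new reduced shares proves the invariant, and shows that the revealed data has real density
\[
\frac{h^{\rm new}}{h}\prod_{j=1}^rp_j .
\]
In the simulation, steps 1 and 2 have density $\prod_{j\in H}p_j$. Step 3 has density $\kappa^{-1}\prod_{j\in\bar H}p_j$, where $\kappa$ is the average of this product over the interior frames. Equivalently, $\kappa$ is the average of the convolution of the laws in $\bar H$, over the rotations that map one end frame to the other. Since $\bar H$ is dense, Corollary~\ref{cor:point} gives $\kappa\ge1-\eta$.

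Thus each round contributes a ratio $\kappa h^{\rm new}/h$, and the factors $h$ telescope. At the end both halves are dense, so the final $h$ is at least $1-\eta$.
\end{proof}

\begin{lemma}\label{lem:abort}
If the answers have cost $c$, the simulator aborts with probability at most $2(cM+1)/((q+1)m^{1-\alpha})$.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_j\log\max\mu_j$. Each term is nonnegative, and initially $\Phi=0$. When $\mu_j$ is restricted and divided by a normalizing constant $p$, its term changes by at most $-\log p$. An answer adds at most $c$ to this.

In steps 1 and 2, each such $p$ is the density of the value being drawn, so $\E\log p$ is a relative entropy and is nonnegative. For the witness in step 2 it equals $\KL(\mu_jX)>im^{1-\alpha}/2$. In step 3, $\E\log\prod_{j\in\bar H}p_j$ is a relative entropy plus $\log\kappa$, so it is at least $-2\eta$. Hence, when the simulator finishes or aborts,
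\[
\E\big[\Phi+q'm^{1-\alpha}/2\big]\le cM+2\eta(M+q+1)\le cM+1.
\]
At an abort, $\Phi\ge\KL(\mu_jX)>im^{1-\alpha}/2$ and $q'+i\ge q+1$. Markov's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:lift}
Fix rules for the players whose answers have cost $c$, and let $0\le q\le m/2$ be an integer. There is a simulator making at most $q$ queries with the following property. For every $P\in\SO(m)$ and every observer asking at most $M\le m^2$ questions, the simulated dialogue and the dialogue on a sharing of $P$ are within total variation distance
\[
\frac{2(cM+1)}{(q+1)\,m^{1-\alpha}}+O(1/m).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ratio}, the distance is at most $(M+q+2)\eta$ plus the probability that the simulator aborts. Apply Lemma~\ref{lem:abort}.
\end{proof}

\section{Lower Bound for Tracking the Principal Component}\label{sec:lb}
We first show how to hide a rotation so that earlier queries are useless. We then apply this recursively, and finally turn the resulting game into a stream of rows.

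\subsection{Erasing Earlier Queries}
Let $B=rg$, and divide $\{1,\dots,B\}$ into $r$ \emph{groups} of $g$ consecutive indices.

\begin{definition}
An \emph{encoding} of $P\in\SO(m)$ consists of \emph{blocks} $V_1,\dots,V_B$ and \emph{connectors} $Z_1,\dots,Z_{B-1}$ in $\SO(m)$. To generate it, draw a sharing $T_1,\dots,T_r$ of $P$ and independent uniform $U_1,\dots,U_B$. Set $Z_a=I$ when $g$ divides $a$. Draw the other connectors uniformly subject to
\begin{equation}\label{eq:group}
U_{jg}Z_{jg-1}U_{jg-1}\cdots Z_{(j-1)g+1}U_{(j-1)g+1}=T_j\qquad(1\le j\le r).
\end{equation}
Finally set $V_a=N'_aU_a$, with independent noise matrices $N'_a$.
\end{definition}

If every noise matrix is within $\sigma$ of $I$, then
\begin{equation}\label{eq:chain}
\|V_BZ_{B-1}V_{B-1}\cdots Z_1V_1-P\|\le2B\sigma.
\end{equation}
A \emph{block query} consists of one query to each $V_a$.

\begin{lemma}\label{lem:encode}
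For each integer $0\le q\le m/2$ there is a simulator making at most $q$ queries to $P$ with the following property. Let an observer make at most $m^{1-\alpha}/(4b)$ block queries, then receive the connectors, and then make at most $M\le m/4$ further block queries. For every $P$, its simulated view and its view of an encoding of $P$ are within total variation distance $O\big(Mm^\alpha/(q+1)+m^{\alpha-1}\big)$.
\end{lemma}
\begin{proof}
We first bound the information in one query. Earlier queries determine $V_a$ on a subspace of dimension at most $m/2$. We may assume that a new query $x$ to $V_a$ is a unit vector orthogonal to this subspace. The answer then lies on the unit sphere orthogonal to its image. Given $U_a$, the density of $V_a$ among the consistent rotations is proportional to $\exp(bm\tr(V_aU_a^\top))$. Any two points of the sphere are related by a rotation $O$ in their plane. Multiplying $V_a$ by $O$ preserves consistency, and it changes the trace by at most $4$, because $O-I$ has rank at most $2$ and norm at most $2$. So the answer has density at most $e^{4bm}$ relative to the uniform distribution on the sphere. Queries to $V_a^\top$ are symmetric.

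Let $\mathbb Q$ be the experiment in which the $U_a$ and the connectors inside groups are all independent and uniform, and $T=(T_1,\dots,T_r)$ is defined by~\eqref{eq:group}. Under $\mathbb Q$ the $T_j$ are independent and uniform. An encoding is obtained by drawing $T$ from a sharing, and everything else from $\mathbb Q$ given $T$.

Let $\theta$ consist of the first phase of queries, their answers, and the connectors. Under $\mathbb Q$, given $\theta$, the pairs $(U_a,V_a)$ are independent. The density of each $U_a$ does not depend on the connectors. It is $bm$-smooth, being an average of translates of the noise density. By the first paragraph it is at most $\exp(m^{2-\alpha})$. Let $h_j$ be the density of $T_j$ given $\theta$. Proposition~\ref{prop:mix}(b) gives $\E_{\mathbb Q}\|h_j-1\|_{L^1}\le m^{-3}$.

By Bayes' rule, the law of $\theta$ given $T$ has density $\prod_jh_j(T_j)$ relative to its law under $\mathbb Q$. In a sharing, each $T_j$ is uniform on its own. So if we draw $\theta$ from $\mathbb Q$ independently of $T$, we change the joint law of $(T,\theta)$ by at most
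\[
\E\Big(1-\prod_jh_j(T_j)\Big)_+\le\sum_j\E\big(1-h_j(T_j)\big)_+\le rm^{-3}.
\]

The simulator therefore generates $\theta$ from $\mathbb Q$, which needs no queries. Given $\theta$, define the rule of player $j$ as follows. It draws the pairs $(U_a,V_a)$ of group $j$ from $\mathbb Q$ given $\theta$ and $T_j$, and answers queries to these blocks truthfully. The groups are independent given $(\theta,T)$, so this reproduces the second phase. By the first paragraph, averaged over the $U_a$, the answers have cost $4bm$. There are at most $BM$ of them, and Theorem~\ref{thm:lift} completes the proof.
\end{proof}

\subsection{A Recursive Query Game}
Fix an integer $L\ge2$ and set $\alpha=1/(4L^2)$. This determines $g$, $r$ and $B$. Put
\[
D=B^L,\qquad\Delta=(100rD)^{-4},\qquad\sigma=\frac{\Delta}{32B(L+1)},
\]
and take $b$ from Proposition~\ref{prop:noise}. All of these are constants. Let $K$ be an even integer that tends to infinity.

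Consider a complete $K$-ary tree of depth $L$. A node $v$ at depth $\ell$ carries a matrix $P_v\in\SO(m_\ell)$, where $m_\ell=K(KB)^{L-\ell}$. The possible leaf matrices are
\[
P^0=\diag(1,-1,-1,1,\dots,1)\qquad\text{and}\qquad P^{\tau}=\diag(\tau,\tau,1,\dots,1)\quad(\tau=\pm1).
\]
In \emph{case} $\tau\in\{0,+1,-1\}$, a uniformly random leaf $v^*$ carries $P^\tau$, and all other leaves carry $P^0$. Working upwards, we draw a fresh encoding of $P_v$ for every non-root node $v$. The matrix of an internal node is block diagonal, and is formed from the $KB$ blocks of its children's encodings.

In the \emph{game at depth $\ell$}, this construction is carried out on a tree whose root has depth $\ell$. An algorithm may query the root's matrix at any time. The other nodes are visited in depth-first preorder, and the connectors of each are announced when it is visited. After each leaf is visited, and before the next announcement, the algorithm outputs a bit. If $\ell=L$, it simply outputs one bit. It is never told $v^*$. The \emph{outcome} is the bit that it outputs for $v^*$.

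Set $q_L=0$ and $q_\ell=\lfloor K^{1/2+(L-1-\ell)(1-1/L)}\rfloor$ for $\ell<L$. Let $\adv_\ell$ be the supremum, over $\tau=\pm1$ and over algorithms making at most $q_\ell$ queries in the game at depth $\ell$, of
\[
\Pr[\text{outcome $1$ in case $0$}]-\Pr[\text{outcome $1$ in case $\tau$}].
\]
By complementing the bits, $\adv_\ell$ also bounds the absolute value of this difference.

\begin{lemma}\label{lem:game}
$\adv_0=o(1)$.
\end{lemma}
\begin{proof}
Clearly $\adv_L=0$. We show that $\adv_\ell\le\adv_{\ell+1}+o(1)$ for $\ell<L$. Let $\mathcal A$ play at depth $\ell$ with $q_\ell$ queries. Put $m=m_{\ell+1}=\Theta(K^{L-\ell})$ and $M=\lfloor K^{-1/(2L)}q_{\ell+1}\rfloor$.

The \emph{epoch} of a child $w$ of the root lasts from the visit of $w$ until the visit of the next child, or until the end of the game. Let $\mathcal A_w$ behave like $\mathcal A$, except that it stops querying and outputs zeros once $\mathcal A$ attempts more than $M$ queries in the epoch of $w$. Take $w$ to be the child whose subtree contains $v^*$. In case $0$, this child is uniform and independent of the run of $\mathcal A$. So the cutoff occurs with probability at most
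\[
\frac{q_\ell}{K(M+1)}=O(K^{-1/(2L)}).
\]
This includes $\ell=L-1$, where $M=0$ and $q_\ell\le\sqrt K$. In case $\tau$, the cutoff can only decrease the probability of outcome $1$. Thus replacing $\mathcal A$ by $\mathcal A_w$ loses $o(1)$ advantage.

We now build an algorithm for depth $\ell+1$. It picks $w$ uniformly and regards its own tree as the subtree of $w$. It generates the other $K-1$ subtrees and their encodings itself, with all leaves equal to $P^0$. It then runs $\mathcal A_w$ until the epoch of $w$ ends. Each query of $\mathcal A_w$ requires one block query to the encoding of $P_w$. These block queries, and the connectors of $w$, are supplied by the simulator of Lemma~\ref{lem:encode} with budget $q_{\ell+1}$.

Condition on the other subtrees and on everything below $w$, including $P_w$. The encoding of $P_w$ is still fresh, and $\mathcal A_w$ together with the other announcements is an observer for it. We have $m^\alpha=O(K^{1/(4L)})$ and $q_\ell\le K^{L-\ell-1/2}=o(m^{1-\alpha})$. Also $M\le q_{\ell+1}\le q_\ell$, so the hypotheses of Lemma~\ref{lem:encode} hold. In each case the simulation error is $O(K^{-1/(2L)}m^\alpha+m^{\alpha-1})=o(1)$.
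\end{proof}

\subsection{From the Game to a Stream}
Consider the full tree. For a child $w$ of a node $v$ at depth $\ell$, let $E_{w,a}:\R^{m_{\ell+1}}\to\R^{m_\ell}$ be the coordinate embedding of the $a$-th block of $w$ in $P_v$. Each node has an \emph{input port} $\iota_v$ and an \emph{output port} $o_v$, which are coordinate embeddings into $\R^{m_0}$. Both are the identity at the root, and
\[
\iota_w=\iota_vE_{w,1},\qquad o_w=o_vE_{w,B}.
\]

A \emph{link} is a pair $(u,u')$ of unit vectors in $\R^{m_0}$. When $w$ is visited, with parent $v$ and connectors $Z_a$, we add the links
\[
(o_vE_{w,a}e_i,\ \iota_vE_{w,a+1}Z_ae_i)\qquad(1\le a<B,\ 1\le i\le m_{\ell+1}).
\]
If $w$ is a leaf, we also add $(o_we_1,\iota_we_2)$ and $(o_we_2,\iota_we_1)$. The displayed links avoid the ports of $w$, all other links in its subtree lie in these ports, and siblings use disjoint blocks. So the vectors $u$ of all links are orthonormal, and so are the vectors $u'$. Thus $F=\sum u'u^\top$, summed over the links so far, has norm at most $1$.

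Let $T_1,\dots,T_r$ be a sharing of the root's matrix. There are $k=r+1$ sites, and rows are linear forms in $z=(z_0,\dots,z_r)\in(\R^{m_0})^{r+1}$. First, each site $j\le r$ receives the $m_0$ coordinates of $T_jz_{j-1}+z_j$. Then the tree is traversed, and site $k$ receives the row $\langle u,z_r\rangle+\langle u',z_0\rangle$ for each new link. There are at most $(r+1)m_0$ rows.

\begin{lemma}\label{lem:gap}
Suppose every noise matrix is within $\sigma$ of $I$. Let $A$ be the matrix just after the rows of $v^*$ have arrived. In case $0$, $\lambda(A)<4-\Delta$. In case $\tau=\pm1$, $\lambda(A)\ge4-\Delta/4$. Moreover, in this case, for every unit $z$ with $\|Az\|^2\ge4-\Delta$, the product of the first two coordinates of $\iota_{v^*}^\top z_0$ has sign $\tau$.
\end{lemma}
\begin{proof}
\emph{Removing the noise.} Define rotations $\hat P_v$ from the leaves upwards, with $\hat P_v=P_v$ at leaves. For each non-root $w$, keep $\hat V_a=V_a$ for $a<B$, and choose $\hat V_B$ so that $\hat V_BZ_{B-1}\cdots Z_1\hat V_1=\hat P_w$. Form the parent's matrix from these blocks. By~\eqref{eq:chain}, each level adds at most $2B\sigma$ to $\|\hat P_v-P_v\|$. Write $\hat P$ for the result at the root, and $\tilde P=T_r\cdots T_1$. Then $\|\hat P-\tilde P\|\le2B(L+1)\sigma=\Delta/16$. Let $G=F\hat P$, so $\|G\|\le1$.

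\medskip
\emph{The orbits of $G$.} We claim that the root and every visited node $v$, at depth $\ell$, satisfy
\begin{equation}\label{eq:orbit}
\hat PG^{B^\ell-1}\iota_v=o_v\hat P_v\qquad\text{and}\qquad\iota_v^\top G^i\iota_v=0\quad(0<i<B^\ell).
\end{equation}
This is trivial at the root. If it holds for $v$, then $G^{B^\ell}\iota_vE_{w,a}=Fo_vE_{w,a}\hat V_a$ for every child $w$. The right side is zero if $w$ is unvisited. If $w$ is visited, we obtain
\begin{equation}\label{eq:hop}
G^{aB^\ell}\iota_w=\iota_vE_{w,a+1}Z_a\hat V_a\cdots Z_1\hat V_1\qquad(0\le a<B).
\end{equation}
Taking $a=B-1$ and applying $\hat PG^{B^\ell-1}$ gives the first identity for $w$. For the second, write $i=aB^\ell+i'$ with $0\le i'<B^\ell$. If $i'>0$, use the second identity for $v$. If $i'=0$, then $a>0$ and $E_{w,1}^\top E_{w,a+1}=0$. This proves~\eqref{eq:orbit}.

Let $H_v$ be the span of the ranges of $G^i\iota_v$ for $0\le i<B^\ell$. At the root it is $\R^{m_0}$. By~\eqref{eq:hop}, $H_v$ is spanned by the spaces $H_w$ of its visited children, together with vectors killed by $G^{B^\ell}$. So $\R^{m_0}$ is spanned by $\ker G^D$ and the spaces $H_v$ of the visited leaves. For such a leaf, with matrix $\diag(s_1,s_2,\dots)$, \eqref{eq:orbit} gives
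\[
G^D\iota_ve_1=s_1\iota_ve_2,\qquad G^D\iota_ve_2=s_2\iota_ve_1,\qquad G^D\iota_ve_i=0\quad(i\ge3).
\]
Consider
\[
\Pi=\frac1{4D}\sum_{i=2D}^{6D-1}G^i=\frac1{4D}\Big(\sum_{i=0}^{2D-1}G^i\Big)(I+G^{2D})\,G^{2D}.
\]
It kills $\ker G^D$, and it kills $H_v$ whenever $s_1s_2=-1$. So $\Pi=0$ in case $0$. In case $\tau=\pm1$, its range is spanned by $x^*=\sum_{i=0}^{2D-1}G^i\iota_{v^*}e_1$. This vector satisfies $Gx^*=x^*$ and $\|x^*\|\le2D$, and~\eqref{eq:orbit} gives $\iota_{v^*}^\top x^*=e_1+\tau e_2$.

\medskip
\emph{Vectors with a large Rayleigh quotient.} By the parallelogram law and the orthonormality of the links,
\[
4\|z\|^2-\|Az\|^2\ge\sum_{j=1}^r\|T_jz_{j-1}-z_j\|^2+\|Fz_r-z_0\|^2.
\]
Let $z$ be a unit vector with $\|Az\|^2\ge4-\Delta$. Each norm on the right is then at most $\sqrt\Delta$. Hence $\|z_0\|\ge(r+1)^{-1/2}-r\sqrt\Delta\ge1/(2r)$ and $\|Gz_0-z_0\|\le(r+2)\sqrt\Delta$. Since $\|G\|\le1$,
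\[
\|\Pi z_0-z_0\|\le6D(r+2)\sqrt\Delta\le1/(800rD).
\]
In particular $\|\Pi z_0\|\ge1/(4r)$, which is impossible in case $0$. In case $\tau=\pm1$, we get $\Pi z_0=\gamma x^*$ with $|\gamma|\ge1/(8rD)$. So the first two coordinates of $\iota_{v^*}^\top z_0$ have the signs of $\gamma$ and $\tau\gamma$.

\medskip
\emph{A witness in case $\tau=\pm1$.} Let $x=x^*/\|x^*\|$ and $z_j=T_j\cdots T_1x/\sqrt{r+1}$. The inequality $(s+t)^2\ge4st$ gives
\[
(r+1)\|Az\|^2=4r+\sum_{(u,u')}\big(\langle u,\tilde Px\rangle+\langle u',x\rangle\big)^2\ge4r+4\langle F\tilde Px,x\rangle\ge4r+4-\Delta/4.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1/2)$ there are $k=O(\delta^{-4})$ and $\eps=\delta^{O(1/\delta)}$ such that the following holds for all sufficiently large $d$. Every protocol with $k$ sites that $\eps$-tracks the top eigenvalue, or the top eigenvector, on streams of at most $d$ rows in dimension $d$ has cost at least $d^{2-\delta}$.
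\end{theorem}
\begin{proof}
Take $L=\lceil3/\delta\rceil$, $k=r+1$ and $\eps=\Delta/20$, which have the stated sizes. Let $K$ be the largest even integer with $(r+1)m_0\le d$, so that $d=\Theta(K^{L+1})$. Use the stream above, padded with zero coordinates and rounded to multiples of $d^{-2}$. Rounding changes $A$ by at most $1/d$ in operator norm. There are $O(K^L)$ noise matrices, each of even dimension at least $K$. By Proposition~\ref{prop:noise}, Lemma~\ref{lem:gap} applies with probability $1-o(1)$.

Suppose a protocol has cost below $d^{2-\delta}$. Stop its communication after $100d^{2-\delta}$ bits, which adds at most $0.01$ to its error probability. After the rows of each leaf $v$, convert the coordinator's output into a bit. For an eigenvalue, test whether it exceeds $4-\Delta/2$. For an eigenvector $z$, take the sign of the product of the first two coordinates of $\iota_v^\top z_0$. By Lemma~\ref{lem:gap}, the bit for $v^*$ distinguishes case $0$ from case $+1$, respectively case $+1$ from case $-1$, with advantage at least $0.3$.

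Now fix the protocol's random bits, and view sites $1,\dots,r$ as the players of the sharing. An observer who receives the announcements can run the coordinator and site $k$. It passes messages to the players as part of its questions, and obtains their messages one bit at a time. At the start and after each message, it also asks the player concerned when it would next speak unprompted, which takes $O(\log d)$ bits. The number of one-bit answers is at most
\[
O(d^{2-\delta}\log d)\le m_0K^{L-2},
\]
since the right side is $\Theta(d^{2-3/(L+1)})$.

Apply Theorem~\ref{thm:lift} with budget $q_0\ge K^{L-3/2}$, for each fixed value of the tree. The error is $O(m_0^\alpha K^{-1/2})=o(1)$, because $m_0^\alpha=O(K^{1/4})$. The observer and the simulator together play the game at depth $0$ with $q_0$ queries. By Lemma~\ref{lem:game}, the laws of the bit for $v^*$ in the three cases differ by $o(1)$. This bound is uniform in the protocol's random bits, so it survives averaging over them, a contradiction.
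\end{proof}

\section{Tracking Monotone Norms}\label{sec:norms}
We finish by showing that the gap between Proposition~\ref{prop:power} and Theorem~\ref{thm:main} is the largest that a norm can have. We identify a multiset of items with its frequency vector.

\begin{definition}
A function $f$ on multisets is a \emph{monotone norm} if $f(x)\le f(x+y)\le f(x)+f(y)$ and $f(tx)=tf(x)$ for all multisets $x,y$ and integers $t\ge0$. We scale $f$ so that $1\le f(x)\le W$ for nonempty multisets of at most $n$ items.
\end{definition}

Examples include the $\ell_p$ norms for $p\ge1$, the weight of a maximum cut, and $\lambda$ on multisets of nonzero rows. We use the following lower bound for promise set disjointness.

\begin{theorem}[\cite{Gro09,Jay09}]\label{thm:disj}
Let $k'$ players hold subsets of $\{1,\dots,t\}$. Distinguishing pairwise disjoint sets from sets with a common element, with probability $2/3$, requires $\Omega(t/k')$ bits.
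\end{theorem}

\begin{theorem}\label{thm:norms}
Let $f$ be a monotone norm, let $\eps\in(0,1)$, and let $k'=\lceil32k/\eps\rceil$. Suppose a one-shot protocol for $k'$ sites, each holding at most $n$ items, uses at most $R$ bits and returns a value in $(1\pm\eps/4)f$ with probability $2/3$. Then with $k$ sites and at most $n$ items, $f$ can be tracked within $1\pm\eps$ using $\tilde O\big((k/\eps)R(R+k)\big)$ bits.
\end{theorem}
\begin{proof}
The coordinator holds an estimate $y$, and the sites know a number $y'\in[2y/3,y]$. Both are initially $0$. A site raises an alarm when the items it has received since the last alarm have norm greater than $\eps y'/(4k)$. On an alarm, the parties run the one-shot protocol $O(\log n)$ times with fresh randomness, treating the additional sites as empty. The coordinator sets $y$ to the median, clipped to $[1,W]$, and broadcasts $y'$. With probability $1-1/(3n)$ all medians are accurate. There are at most $n$ alarms, so the other event adds at most the cost of one alarm to the expected cost.

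Assume all medians are accurate. Between alarms, $f$ increases by at most $\eps y/4$, by subadditivity. So $y$ is always in $(1\pm\eps)f$.

Suppose $t+1$ alarms occur while $f\in[2^i,2^{i+1})$. The last $t$ of them are caused by disjoint batches $x_1,\dots,x_t$ of items, with $f(x_a)>\eps2^i/(8k)$ and $f(\sum_ax_a)<2^{i+1}$. Given an instance of promise disjointness, let each of the $k'$ players take the batches indexed by its set. If the sets are pairwise disjoint, the total has norm less than $2^{i+1}$. If they all contain $a$, its norm is at least $k'f(x_a)>2^{i+2}$. The one-shot protocol distinguishes these cases, so $t=O(k'R)$ by Theorem~\ref{thm:disj}. Hence there are $O(k'R\log(2W))$ alarms, and each costs $\tilde O(R+k)$ bits.
\end{proof}

\section{Conclusions}\label{sec:conc}
For monotone norms, keeping an estimate current can cost nearly the square of computing it once, and never more, up to polylogarithmic factors. The top eigenvalue attains this gap, so weighted sampling has the optimal exponent for tracking the principal component.

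In Theorem~\ref{thm:main}, the number of sites and the accuracy depend on $\delta$. We do not know the complexity for two sites, or the exact exponent for a given $\eps$. Our proof needs the factors to be held by different players, and a lifting theorem for two players holding alternate factors would be of interest. It would also be useful to replace the factor $m^\alpha$ in Theorem~\ref{thm:lift} by a constant, and to find which other matrix--vector lower bounds yield tight bounds for distributed problems.

\end{document}
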